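\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\TTT}{\mathcal{T}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\KKK}{\mathbb{K}}
\newcommand{\Prop}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\obs}{\mathrm{o}}
\newcommand{\exec}{\mathrm{exec}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\nxt}{\mathrm{succ}}
\newcommand{\X}{{\bigcirc}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\V}{\mathbin{\mathcal{V}}}
\newcommand{\pKLTL}{\ensuremath{\textnormal{KLTL}^+}}

\begin{document}
\sloppy

\title{Safraless Epistemic Synthesis without Information Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\paragraph{\textbf{Abstract.}}
We consider synthesis for one partially informed agent from specifications in \pKLTL, the extension of LTL with positive occurrences of a knowledge operator. Bozianu, Dima and Filiot reduced this problem to the emptiness of a universal co-B\"uchi tree automaton, using information sets and a chain of automata that follows the nesting of knowledge.

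We prove their theorem with two short lemmas. The system announces what it knows, a single LTL formula says that the announcements are true, and the automaton for this formula is multiplied by the environment model. The number of states is at most quadratic in that of the model, instead of exponential. The realizing strategies are exactly the projections of the accepted trees. We also show that the theorem has to be read in this way: in general, no universal automaton accepts exactly these strategies without additional labels.

\section{Introduction}

\emph{Model checking} asks whether a given system meets its specification, whereas \emph{synthesis} asks for a system that does. For reactive systems and linear temporal logic (LTL), the classical solution \cite{PR89} determinizes B\"uchi automata. Kupferman and Vardi \cite{KV05} showed how to avoid this step by means of universal co-B\"uchi tree automata (UCT). The emptiness of a UCT can be decided by a safety game \cite{SF07,FJR11}, and this is the basis of several ``Safraless'' synthesis tools.

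When part of the environment is hidden, one may also want to specify what the system must \emph{know}. The logic KLTL adds to LTL formulas $K\gamma$, which hold when $\gamma$ is true on every execution consistent with the observations made so far.

\paragraph{Synthesis from epistemic specifications.}
Van der Meyden and Vardi \cite{MV98} proved that KLTL synthesis for one agent is \textsf{2ExpTime}-complete. They label strategy trees with sets of pairs, each made of a state and a valuation of the subformulas. Bozianu, Dima and Filiot \cite{BDF14} gave a Safraless procedure for the positive fragment \pKLTL. They first treat LTL, with a UCT that tracks sets of environment states. They then replace each $K\gamma$ by a proposition $k_\gamma$ chosen by the system, and build one automaton per nesting level of $K$. Whenever $k_\gamma$ is chosen, an automaton for $\gamma$ is launched from the current information set. Correctness is proved by induction along this chain, through a notion of fair tree. We know of no simpler published proof.

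\paragraph{Contributions.}
We give a direct proof of their main theorem \cite[Theorem~2]{BDF14}. The point is that nothing has to be launched. The value of $k_\gamma$ depends only on the observations, so it is shared by all the executions that the system cannot tell apart. If each execution \emph{separately} satisfies $\Box(k_\gamma\rightarrow\gamma)$, then $k_\gamma$ already implies $K\gamma$. The whole specification thus becomes one LTL formula of linear size (Lemma~\ref{lem:elim}). A universal automaton checks such a formula one execution at a time, and needs no information sets (Lemma~\ref{lem:product}). The only external result in the proof is the translation of LTL into word automata. In the number of states, the factor $2^{|S|}$ of \cite{BDF14}, where $S$ is the state space of the model, drops to at most $|S|^2$.

The statement needs one correction. In \cite{BDF14}, an automaton over an extended alphabet is projected on the actions of the system, and the result is said to be a UCT that accepts exactly the realizing strategies. The projected \emph{language} is indeed that set, and this is what we prove, for all \pKLTL{} formulas and all models (Theorem~\ref{thm:main}). The claim that the projection is again the language of a UCT is false (Proposition~\ref{prop:counter}). The reduction of realizability to emptiness, the extraction of a strategy and the \textsf{2ExpTime} bound do not depend on that claim.

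\paragraph{Related techniques.}
The propositions $k_\gamma$ and the extended strategies come from \cite{BDF14}. Bloem, Schewe and Khalimov \cite{BSK17} use a constraint of the form $\Box(k_\gamma\rightarrow\gamma)$ to eliminate universal path quantifiers in CTL$^*$ synthesis with perfect information. Lemma~\ref{lem:elim} transfers their device to knowledge. The view of $K\gamma$ as a locally observable condition that guarantees $\gamma$ is due to Engelhardt, van der Meyden and Moses \cite{EMM98}; see also the template variables of \cite{HM16}. Branching universally over hidden values is standard in synthesis with incomplete information \cite{KV00}. Our contribution is to show that these ideas together replace the construction of \cite{BDF14}, and to correct its statement.

\paragraph{Organization of the paper.}
Sections~\ref{sec:real} and~\ref{sec:automata} contain the definitions. The proof occupies Section~\ref{sec:ltl}, for LTL, and Section~\ref{sec:kltl}, for \pKLTL. Section~\ref{sec:antichains} derives the decision procedure. The Appendix treats other timing conventions and recalls why the safety game is correct.

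\section{KLTL Realizability and Synthesis}\label{sec:real}

\paragraph{\textbf{Environment model.}}
A \emph{model} is a tuple $\M=(\Prop,\Sigma_1,\Sigma_2,S,S_0,\Delta_e,\tau)$. It has finite sets $\Prop$ of propositions, $\Sigma_1$ and $\Sigma_2$ of system and environment actions, and $S$ of states. The initial states form $S_0\subseteq S$, the transitions form $\Delta_e\subseteq S\times\Sigma_1\times\Sigma_2\times S$, and $\tau:S\to2^\Prop$ labels the states. We write $s\xrightarrow{a}s'$ if $(s,a,b,s')\in\Delta_e$ for some $b$. Every state has a successor under every $a\in\Sigma_1$. An \emph{execution} is an infinite path $\rho=s_0s_1\dots$ of $\M$ with $s_0\in S_0$.

\paragraph{\textbf{Observations.}}
A subset of $\Prop$ is \emph{visible}. The \emph{observation} $\obs(s)$ is the set of states that agree with $s$ on the visible propositions. Let $\OOO$ be the set of observations and $\OOO_0=\{\obs(s)\mid s\in S_0\}$. The \emph{history} of $\rho$ at position $i$ is
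\[
h_i(\rho)=\obs(s_0)\obs(s_1)\dots\obs(s_i)\in\OOO_0\OOO^*.
\]

\paragraph{\textbf{Positive epistemic formulas.}}
The formulas of \pKLTL{} are given by
\[
\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\Box\varphi\mid\varphi\U\varphi\mid\varphi\V\varphi\mid K\varphi
\qquad(p\in\Prop).
\]
Here $\V$ is the dual of $\U$. We include it so that every KLTL formula whose operators $K$ all lie under an even number of negations has an equivalent of linear size in this grammar. The relation $R,\rho,i\models\varphi$ is defined for a set $R$ of executions, $\rho\in R$ and $i\geq0$. Literals and Boolean and temporal connectives are evaluated along $\tau(s_0)\tau(s_1)\dots$ as in LTL, and
\[
R,\rho,i\models K\gamma\quad\text{iff}\quad R,\rho',i\models\gamma\ \text{ for all }\rho'\in R\text{ with }h_i(\rho')=h_i(\rho).
\]
We write $R\models\varphi$ if $R,\rho,0\models\varphi$ for all $\rho\in R$.

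\paragraph{\textbf{Realizability and synthesis.}}
A \emph{strategy} is a map $\lambda:\OOO^*\to\Sigma_1$. Past actions of the system are omitted from its argument, since they can be recomputed. The set $\exec(\lambda)$ consists of the executions $s_0s_1\dots$ such that, for all $i\geq0$,
\[
s_i\xrightarrow{\lambda(x_i)}s_{i+1},\qquad\text{where }x_i=\obs(s_1)\dots\obs(s_i).
\]
This is the timing of the automata and examples of \cite{BDF14}. The variant in their Section~2, and that of \cite{MV98}, are covered in Appendix~\ref{app:timing}.

\begin{definition}
A strategy $\lambda$ \emph{realizes} $\varphi$ in $\M$ if $\exec(\lambda)\models\varphi$. The formula $\varphi$ is \emph{realizable} in $\M$ if some strategy realizes it.
\end{definition}

\section{Automata for Infinite Words and Trees}\label{sec:automata}

\paragraph{\textbf{Words.}}
A \emph{universal co-B\"uchi word automaton} (UCW) is a tuple $\aut=(\Sigma,Q,Q_0,\delta,\alpha)$ with initial states $Q_0\subseteq Q$, final states $\alpha\subseteq Q$ and $\delta:Q\times\Sigma\to2^Q$. A run on $\sigma_0\sigma_1\dots$ is an infinite sequence $q_0q_1\dots$ with $q_0\in Q_0$ and $q_{i+1}\in\delta(q_i,\sigma_i)$. The word is accepted if no run on it visits $\alpha$ infinitely often. Reading a B\"uchi automaton for $\neg\psi$ as a UCW gives the following.

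\begin{theorem}[\cite{VW94}]\label{thm:vw}
For every LTL formula $\psi$, one can construct in exponential time a UCW with $2^{O(|\psi|)}$ states that accepts exactly the words satisfying $\psi$.
\end{theorem}

\paragraph{\textbf{Trees.}}
A $\Sigma$-labelled $D$-tree is a map $t:D^*\to\Sigma$. Strategies are thus the $\Sigma_1$-labelled $\OOO$-trees. A \emph{UCT} is a tuple $\TTT=(\Sigma,Q,Q_0,D,\Delta,\alpha)$ with $\Delta:Q\times\Sigma\times D\to2^Q$. A \emph{path} of $\TTT$ on $t$ is a finite or infinite sequence $(x_0,q_0)(x_1,q_1)\dots$ such that $x_0=\epsilon$, $q_0\in Q_0$ and, at each step,
\[
x_{i+1}=x_id_i\quad\text{and}\quad q_{i+1}\in\Delta(q_i,t(x_i),d_i)\qquad\text{for some }d_i\in D.
\]
The language $\lang(\TTT)$ is the set of trees on which no path visits $\alpha$ infinitely often.\footnote{Paths are the branches of the run tree of \cite{BDF14}. If a single initial state is wanted, add a fresh one with all the transitions of the states of $Q_0$. If the sets $\Delta(q,\sigma,d)$ must be nonempty, add a non-final sink. Neither change affects the language.}

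\section{LTL Synthesis under Imperfect Information}\label{sec:ltl}

We let the system control, besides its actions, a finite set $\KKK$ of fresh propositions that have no effect on the environment. The case $\KKK=\emptyset$ is plain LTL synthesis.

\paragraph{\textbf{Extended strategies.}}
A \emph{marking} is a map $\kappa:\OOO_0\OOO^*\to2^\KKK$. It gives each execution $\rho=s_0s_1\dots$ the trace
\[
\trace_\kappa(\rho)=\sigma_0\sigma_1\dots,\qquad\sigma_i=\tau(s_i)\cup\kappa(h_i(\rho)).
\]
An \emph{extended strategy} is a pair $(\lambda,\kappa)$ of a strategy and a marking, and its \emph{projection} is $\lambda$. We identify it with the $\OOO$-tree that labels the node $x$ by $\lambda(x)$ and by the function $c\mapsto\kappa(cx)$. Extended strategies are then exactly the $\OOO$-trees over
\[
\Sigma_1'=\Sigma_1\times(2^\KKK)^{\OOO_0}.
\]
The argument $c$ is there because the initial observation belongs to the history but not to the node. If $|\OOO_0|=1$, then $\Sigma_1'$ is the alphabet $\Sigma_1\times2^\KKK$ of \cite{BDF14}.

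\paragraph{\textbf{The product automaton.}}
Let $\aut=(2^{\Prop\cup\KKK},Q,Q_0,\delta,\alpha)$ be a UCW. The UCT $\M\otimes\aut$ reads $\Sigma_1'$-labelled $\OOO$-trees. Its set of states is $\OOO_0\times S\times Q$. A state $(c,s,q)$ is initial if $s\in S_0$, $c=\obs(s)$ and $q\in Q_0$, and it is final if $q\in\alpha$. The transitions are
\[
\Delta\big((c,s,q),(a,f),o\big)=\big\{(c,s',q')\ \big|\ s\xrightarrow{a}s',\ \obs(s')=o,\ q'\in\delta(q,\tau(s)\cup f(c))\big\}.
\]

\begin{lemma}\label{lem:product}
$\M\otimes\aut$ accepts $(\lambda,\kappa)$ iff $\aut$ accepts $\trace_\kappa(\rho)$ for all $\rho\in\exec(\lambda)$.
\end{lemma}

\begin{proof}
Consider an infinite path on $(\lambda,\kappa)$, with states $(c,s_i,q_i)$ at nodes $x_i$, and let $\rho=s_0s_1\dots$. By construction $c=\obs(s_0)$ and $x_i=\obs(s_1)\dots\obs(s_i)$, so $cx_i=h_i(\rho)$. The remaining conditions on a path are $s_0\in S_0$, $q_0\in Q_0$ and
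\[
s_i\xrightarrow{\lambda(x_i)}s_{i+1},\qquad q_{i+1}\in\delta\big(q_i,\tau(s_i)\cup\kappa(h_i(\rho))\big).
\]
They say that $\rho\in\exec(\lambda)$ and that $q_0q_1\dots$ is a run of $\aut$ on $\trace_\kappa(\rho)$. Conversely, any such execution and run define a path by the same equations. The path visits final states infinitely often iff the run does.\qed
\end{proof}

\section{Safraless Procedure for Positive KLTL}\label{sec:kltl}

\paragraph{\textbf{Eliminating knowledge.}}
Fix a \pKLTL{} formula $\varphi$, and let $\KKK$ contain one proposition $k_\gamma$ for each subformula $K\gamma$ of $\varphi$. For a subformula $\psi$, let $\overline\psi$ be the LTL formula obtained by replacing each \emph{outermost} $K\gamma$ in $\psi$ by $k_\gamma$. Define
\[
\varphi^*\ =\ \overline\varphi\ \wedge\bigwedge_{k_\gamma\in\KKK}\Box(k_\gamma\rightarrow\overline\gamma).
\]
The formulas $\overline\varphi$ and $\overline\gamma$ come from disjoint parts of the syntax tree of $\varphi$, so $|\varphi^*|=O(|\varphi|)$. For example, $\Box(Kt\vee K\neg t)$ becomes
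$\Box(k_t\vee k_{\neg t})\wedge\Box(k_t\rightarrow t)\wedge\Box(k_{\neg t}\rightarrow\neg t)$.

\begin{lemma}\label{lem:elim}
Let $R$ be any set of executions. Then $R\models\varphi$ iff there is a marking $\kappa$ such that $\trace_\kappa(\rho)\models\varphi^*$ for all $\rho\in R$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is such a marking. We show by induction on the subformula $\psi$ that, for all $\rho\in R$ and all $i$,
\[
\trace_\kappa(\rho),i\models\overline\psi\quad\text{implies}\quad R,\rho,i\models\psi.
\]
Literals are unchanged. The connectives $\wedge,\vee,\X,\Box,\U,\V$ commute with the replacement and are monotone, so they preserve the implication. Let $\psi=K\gamma$ and $k_\gamma\in\kappa(h_i(\rho))$. Take $\rho'\in R$ with $h_i(\rho')=h_i(\rho)$. Then $k_\gamma$ also holds at position $i$ of $\trace_\kappa(\rho')$. This trace satisfies $\Box(k_\gamma\rightarrow\overline\gamma)$, so $\overline\gamma$ holds there, and $R,\rho',i\models\gamma$ by induction. Hence $R,\rho,i\models K\gamma$. Taking $\psi=\varphi$ and $i=0$ gives $R\models\varphi$.

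Conversely, suppose that $R\models\varphi$. For a history $h$ of length $i+1$, let
\[
\kappa(h)=\{k_\gamma\mid R,\rho',i\models\gamma\text{ for all }\rho'\in R\text{ with }h_i(\rho')=h\}.
\]
Along every $\rho\in R$, the proposition $k_\gamma$ now holds exactly where $K\gamma$ does, and so $\overline\psi$ holds exactly where $\psi$ does. Thus $\varphi^*$ asserts $\varphi$, which holds by assumption, and the formulas $\Box(K\gamma\rightarrow\gamma)$, which hold because $\rho$ has the same history as itself.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every model $\M$ and every \pKLTL{} formula $\varphi$, one can construct a UCT $\TTT_\varphi$ with $|\OOO_0|\cdot|S|\cdot2^{O(|\varphi|)}$ states such that the projection of $\lang(\TTT_\varphi)$ on $\Sigma_1$ is exactly the set of strategies that realize $\varphi$ in $\M$. In particular, $\varphi$ is realizable in $\M$ iff $\lang(\TTT_\varphi)\neq\emptyset$.
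\end{theorem}

\begin{proof}
Let $\aut$ be a UCW for $\varphi^*$, given by Theorem~\ref{thm:vw}, and let $\TTT_\varphi=\M\otimes\aut$. By Lemma~\ref{lem:elim} with $R=\exec(\lambda)$, a strategy $\lambda$ realizes $\varphi$ iff, for some $\kappa$, the automaton $\aut$ accepts $\trace_\kappa(\rho)$ for all $\rho\in\exec(\lambda)$. By Lemma~\ref{lem:product}, this holds iff $\TTT_\varphi$ accepts $(\lambda,\kappa)$ for some $\kappa$.\qed
\end{proof}

Nothing is lost in the dependence on $\varphi$. The count in \cite{BDF14} is $2^{|S|}N$, where $N$ is the total number of states of UCWs for $\overline\varphi$ and for the formulas $\overline\gamma$. We may take for $\aut$ the disjoint union of these UCWs and one non-final state $w$. The initial states are $w$ and those of the UCW for $\overline\varphi$. The state $w$ loops on every letter, and on letters containing $k_\gamma$ it also has the transitions of the initial states of the UCW for $\overline\gamma$. Then $\TTT_\varphi$ has $|\OOO_0|\,|S|\,(N+1)\leq|S|^2(N+1)$ states.

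\paragraph{\textbf{The marking cannot be dropped.}}
If $\varphi$ is an LTL formula, then $\KKK=\emptyset$ and $\TTT_\varphi$ accepts the realizing strategies themselves. This cannot be achieved in general. A universal automaton examines each branch on its own (compare the derived languages of \cite{KSV96}), whereas a disjunction of knowledge formulas relates different branches. The next result is not needed for Theorem~\ref{thm:main}; it justifies its wording.

\begin{proposition}\label{prop:counter}
There is a model in which the set of strategies that realize $\varphi=\Box(K\X\X p\vee K\X\X\neg p)$ is not the language of any UCT over $\Sigma_1$.
\end{proposition}

\begin{proof}
Let $\Sigma_1=\{0,1\}$, $S=\{0,1\}^2$ and $S_0=\{(0,0)\}$. From every state, the action $a$ leads to both $(0,a)$ and $(1,a)$. In the state $(b,a)$, the only visible proposition has value $b$, and the invisible proposition $p$ has value $a$. We identify $\OOO$ with $\{0,1\}$. On the execution of $\lambda$ with observations $0b_1b_2\dots$, the value of $p$ at position $i+2$ is $\lambda(b_1\dots b_{i+1})$. At position $i$ the system has seen $b_1\dots b_i$, and both values of $b_{i+1}$ are possible. So $\lambda$ realizes $\varphi$ iff $\lambda(x0)=\lambda(x1)$ for all $x$.

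For $n\geq2$, let $\lambda_n$ label the nodes of depth $n$ by $1$ and all others by $0$. Each $\lambda_n$ realizes $\varphi$. Suppose that a UCT accepts $\lambda_m$ and $\lambda_n$, where $m<n$. Let $\mu$ agree with $\lambda_m$ on the subtree rooted at $0^m$, and with $\lambda_n$ elsewhere. Since $\lambda_m$ and $\lambda_n$ agree at depths less than $m$, each branch of $\mu$ is labelled entirely as in $\lambda_m$ or entirely as in $\lambda_n$. Every path on $\mu$ is therefore a path on $\lambda_m$ or on $\lambda_n$, and $\mu$ is accepted. But $\mu(0^m)=1$ and $\mu(0^{m-1}1)=0$, so $\mu$ does not realize $\varphi$.\qed
\end{proof}

The proposition remains true if a UCT is allowed to choose its initial state: two of the $\lambda_n$ are then accepted from the same one.

\section{Antichain Algorithm}\label{sec:antichains}

It remains to test $\TTT_\varphi$ for emptiness. As in \cite{BDF14}, this uses the following bound and the safety game of \cite{SF07,FJR11}.

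\begin{theorem}[\cite{KV05,KP09}]\label{thm:kv}
There is an explicit function $m(n)=2^{O(n\log n)}$ such that every nonempty UCT with $n$ states accepts a tree generated by a Moore machine with at most $m(n)$ states.
\end{theorem}

Let $\TTT=(\Sigma,Q,Q_0,D,\Delta,\alpha)$ be a UCT and $b\geq0$. Write $[q]=1$ if $q\in\alpha$ and $[q]=0$ otherwise. The positions of the game $G(\TTT,b)$ are the maps $F:Q\to\{-1,0,\dots,b+1\}$. The initial position has value $[q]$ at $q\in Q_0$, and $-1$ elsewhere. In each round Player~1 picks $\sigma\in\Sigma$, Player~2 picks $d\in D$, and the play moves to the position
\[
\nxt(F,\sigma,d):\ q'\mapsto\max\big\{\min(b+1,F(q)+[q'])\ \big|\ F(q)\geq0,\ q'\in\Delta(q,\sigma,d)\big\},
\]
where $\max\emptyset=-1$. Player~1 wins if the value $b+1$ never appears. His strategies are the $\Sigma$-labelled $D$-trees.

\begin{proposition}[\cite{SF07,FJR11}]\label{prop:game}
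Every winning strategy of Player~1 in $G(\TTT,b)$ belongs to $\lang(\TTT)$. If $\TTT$ is nonempty and has $n$ states, then Player~1 wins for $b=n\cdot m(n)$.
\end{proposition}

\begin{corollary}\label{cor:complexity}
One can decide whether a \pKLTL{} formula $\varphi$ is realizable in $\M$, and if so compute a Moore machine that realizes it, in time $2^{|\M|^{O(1)}\cdot2^{O(|\varphi|)}}$.
\end{corollary}

Both proofs are in Appendix~\ref{app:game}. The map $\nxt$ is monotone in $F$ for the pointwise order. The sets met in the fixpoint computation of the winning region are therefore downward closed, and can be stored as antichains of maximal elements.

The game also shows where the information sets have gone. With the state $w$ of Section~\ref{sec:kltl}, the set $\{s\mid F(c,s,w)\geq0\}$ is the current information set, given the initial observation $c$. The game performs a subset construction in any case, so the automaton does not need one of its own.

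\section{Conclusion}

The Safraless procedure for \pKLTL{} amounts to a linear rewriting of the specification followed by a product with the model. Positivity is used once, in the monotonicity step of Lemma~\ref{lem:elim}. A negative occurrence of $K\gamma$ would require the existence of an execution that violates $\gamma$, which our constraints do not express. We have not implemented the construction, and an experimental comparison with the tool of \cite{BDF14} is left for future work.

\appendix

\section{Other Timing Conventions}\label{app:timing}

\paragraph{\textbf{Delayed observations.}}
In the definition of $\exec(\lambda)$ in \cite[Section~2]{BDF14}, the action taken in $s_i$ is $\lambda(y_i)$, where $y_i=\obs(s_0)\dots\obs(s_{i-1})$. Lemma~\ref{lem:elim} applies unchanged, since it holds for every $R$. In Section~\ref{sec:ltl}, extend markings to $\OOO^+$ and label the node $y$ by $\lambda(y)$ and the function $o\mapsto\kappa(yo)$. The product has states $S\times Q$, initial states $S_0\times Q_0$, final states $S\times\alpha$, and transitions
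\[
\Delta\big((s,q),(a,f),o\big)=\big\{(s',q')\ \big|\ \obs(s)=o,\ s\xrightarrow{a}s',\ q'\in\delta(q,\tau(s)\cup f(o))\big\}.
\]
At step $i$, an infinite path is at the node $y_i$ and takes the direction $\obs(s_i)$. It therefore uses the action $\lambda(y_i)$ and the marks $\kappa(y_i\obs(s_i))=\kappa(h_i(\rho))$. As before, the infinite paths correspond to the pairs of an execution $\rho\in\exec(\lambda)$ and a run of $\aut$ on $\trace_\kappa(\rho)$. So Lemma~\ref{lem:product} and Theorem~\ref{thm:main} hold, even without the factor $|\OOO_0|$.

In Proposition~\ref{prop:counter}, replace $\X\X$ by $\X\X\X$. A strategy then realizes $\varphi$ iff $\lambda(0x0)=\lambda(0x1)$ for all $x$, and the same trees $\lambda_n$ and $\mu$ give the result.

\paragraph{\textbf{Full observations.}}
In \cite{MV98}, the action taken in $s_i$ depends on all of $h_i(\rho)$. To reduce this case to ours, add a fresh state, make it the only initial one, and let every action lead from it to each state of $S_0$. Then replace $\varphi$ by $\X\varphi$. The action at the root is irrelevant, and the other nodes are the histories of the original model.

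\section{Reduction to Safety Games and Complexity}\label{app:game}

\begin{proof}[of Proposition~\ref{prop:game}]
Let $t$ be a strategy of Player~1, and let $F_x$ be the position reached when Player~2 has played the directions $x$. By induction on $|x|$, we have $F_x(q)=-1$ if no path of $\TTT$ on $t$ ends in $(x,q)$. Otherwise $F_x(q)$ is the largest number of visits to $\alpha$ on such a path, capped at $b+1$. So $t$ is winning iff no finite path on $t$ visits $\alpha$ more than $b$ times, and in that case $t\in\lang(\TTT)$.

If $\TTT$ is nonempty, Theorem~\ref{thm:kv} gives $t\in\lang(\TTT)$ generated by a Moore machine with at most $m(n)$ states. Suppose that a finite path on $t$ visits $\alpha$ more than $n\cdot m(n)$ times. Two of these visits, $(x,q)$ and $(xy,q)$ with $y\neq\epsilon$, share both the final state $q$ and the state of the machine. The subtrees of $t$ at $x$ and $xy$ are equal, so the segment between the two visits can be repeated forever. This contradicts $t\in\lang(\TTT)$. Hence $t$ wins for $b=n\cdot m(n)$.\qed
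\end{proof}

\begin{proof}[of Corollary~\ref{cor:complexity}]
The automaton $\TTT_\varphi$ has $n\leq|S|^2\,2^{O(|\varphi|)}$ states and at most $|\Sigma_1|\,2^{|S||\varphi|}$ letters. For $b=n\cdot m(n)$, the game has $(b+3)^n=2^{O(n^2\log n)}$ positions. Safety games are solved in time linear in their size, which gives the stated bound. By Theorem~\ref{thm:main} and Proposition~\ref{prop:game}, Player~1 wins iff $\varphi$ is realizable. In that case he has a positional winning strategy, which is a Moore machine generating some $(\lambda,\kappa)\in\lang(\TTT_\varphi)$. Erasing the marks from its outputs leaves a Moore machine for $\lambda$, and $\lambda$ realizes $\varphi$.\qed
\end{proof}

\end{document}
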